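\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}
\title{A pseudogap at every coupling in the anisotropic attractive Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound the exact one-electron spectral function of the attractive Hubbard model on anisotropic square and cubic lattices, with no ansatz for the pair fluctuations. For every attraction and chemical potential, and small enough transverse hopping, the weight in a temperature-independent window around the Fermi level is exponentially small in $1/T$. The bound holds for all wave vectors, uniformly in the volume. In 2D this pseudogap extends above any superconducting transition, and at $T=0$ it is a true gap. Earlier proofs of a gap at partial filling in $d\ge2$ required strong coupling. The argument is rigorous given one result of the Bethe ansatz, the magnetization plateau of a single chain.
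\end{abstract}
\maketitle

\noindent
On a periodic lattice of $L^d$ sites, $d=2$ or $3$, consider
\begin{equation}
H=-\sum_{\langle xy\rangle,\alpha}t_{xy}\,(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.})
-U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)-\mu\sum_xn_x,\qquad U>0 .
\end{equation}
The hopping is real. It equals $t_\parallel$ along the first axis, whose lines we call chains, and $t_\perp$ in the other directions. The energy unit is chosen so that $|t_\parallel|,|t_\perp|,U,|\mu|\le1$. Let $\rho=e^{-\beta H}/Z$ with $\beta=1/T$, and $X(t)=e^{iHt}Xe^{-iHt}$. The spectral function $A(k,\omega)\ge0$ has total weight one, with $\omega$ measured from the Fermi level. Its low-frequency part is controlled by the Green's function at imaginary time $\beta/2$,
\begin{equation}
G(k)=\Tr\big(\rho^{1/2}c_{k\uparrow}\rho^{1/2}c^\dagger_{k\uparrow}\big)=\int\frac{A(k,\omega)\,d\omega}{2\cosh(\beta\omega/2)} .
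\label{G}
\end{equation}
Capezzali and Beck \cite{cb} found a pseudogap in $A$ by inserting assumed XY pair correlations into a lowest-order self-energy. We instead bound $G$ directly, using the fact that the electron carries spin. Let $s^a_x$, $a=1,2,3$, be twice the spin at $x$, so that $[s^1_x,s^2_x]=2is^3_x$. Put $Q^a=\sum_xs^a_x$ and $s^a(g)=\sum_xg(x)s^a_x$. The derivation rests on three known results.

\medskip\noindent
{\it (i)} Let $e(B)$ be the ground-state energy per site of one infinite chain with the added term $-BQ^3$, at fixed $\mu$. By the Bethe ansatz solution \cite{bethe}, for every $U>0$ and $\mu$ there is $h_c>0$ such that $e(B)=e(0)$ for $|B|\le h_c$. We fix $h$ with $0<h\le\min(h_c,U)$. For a segment $I$ of a chain, let $H_I$ be its Hamiltonian with open ends, $E_I$ the lowest eigenvalue of $H_I$, and $Q_I^3=\sum_{x\in I}s^3_x$. Cutting a bond changes a ground-state energy by at most $2$. So the ground-state energy of $I$ in a field $B$ is within $2$ of $|I|e(B)$, and
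\begin{equation}
H_I\pm hQ^3_I\ \ge\ E_I-4 .
\label{plateau}
\end{equation}

\noindent
{\it (ii)} The Gaussian domination bound of Kubo and Kishi \cite{kk} states that $\Tr e^{-\beta(H-\sum B_xs^3_x)}\le Z\,e^{\beta\sum B_x^2/2U}$ for all real $B_x$. For a density matrix $\sigma$, define the excess free energy $F(\sigma)=\ev{H}_\sigma+T\Tr\sigma\ln\sigma+T\ln Z\ge0$. The Gibbs variational principle then gives
\begin{equation}
F(\sigma)\ \ge\ \frac U2\sum_x\ev{s^3_x}_\sigma^2 .
\label{kk}
\end{equation}
Note that $F$ is invariant under time evolution and under global spin rotations.

\medskip\noindent
{\it (iii)} The Lieb-Robinson bound \cite{lr} states that $\|[X(t),Y]\|\le C\|X\|\|Y\|\,|{\rm supp}\,X|\,e^{v|t|-R}$ if the supports are at distance $R$ and one operator is even in the fermions. If both are odd, it holds for the anticommutator. It also holds for the evolution under $H_I$. Here and below $v$, $c$ and $C$ are positive constants depending only on $d$.

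\medskip\noindent
Our main result is the following. {\it There are constants $r_0$ and $p\ge5$, depending only on $d$, such that with $r=\lceil r_0/h^2\rceil$ and $\Delta=r^{-70}$,
\begin{equation}
G(k)\le e^{-\Delta/T}\quad\mbox{for all }k,\qquad\mbox{whenever}\quad|t_\perp|\le\Delta^p,\quad0<T\le\Delta^2,\quad L\ge10/\Delta .
\label{main}
\end{equation}}
Steps (a)--(c) below show that slow spin fluctuations are weak at the single length $\ell=1/\Delta=r^{70}$. Step (d) carries this to all longer scales, and step (e) passes from spins to electrons.

We call a quantity {\it negligible} if its norm is at most $C_Nr^{-N}+Cr^C|t_\perp|$ for every $N$, and write $\approx$ for equality up to such a quantity. This property survives multiplication by a fixed power of $r$. Only finitely many such estimates occur. Taking $p$ and then $r_0$ large therefore makes all these errors smaller than any prescribed power of $1/r$.

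Let $X$ be even, with $\|X\|\le Cr^C$. Suppose that it is supported in a segment $I$ with $|I|\le8\ell$, at distance $R\ge r$ from the ends. Let $0\le g\le1$ be supported on at most $C\ell$ sites, with $g=1$ on $I$. Then
\begin{equation}
X(t)\approx e^{iH_It}Xe^{-iH_It},\qquad[s^a(g)(t),X]\approx[Q^a,X]\qquad(|t|\le R/2v).
\label{loc}
\end{equation}
The first relation follows from Duhamel's formula: the two end bonds are controlled by (iii), and the transverse bonds touching $I$ have total norm at most $C\ell|t_\perp|$. For the second, move the time evolution onto $X$ and apply the first relation to $X$ and to $[Q^a,X]$. On operators in $I$, commutation with $s^a(g)$ is commutation with $Q^a$, and $[Q^a,H_I]=0$.

Fix an even Schwartz probability density $w_1$ whose Fourier transform is supported in $[-1,1]$. Set $w(t)=hw_1(ht)$ and $\bar s^a_x=\int w(t)s^a_x(t)\,dt$. Define $\tilde s^a_x$ in the same way, but with the Hamiltonian of the segment of radius $r$ around $x$. Thus $\tilde s_x$ is strictly local and transforms as a spin vector. Since $hr\ge\sqrt r$, Eq.~(\ref{loc}) gives $\tilde s^a_x\approx\bar s^a_x$. By Jensen's inequality, (\ref{kk}) also holds with $\bar s^3_x$ in place of $s^3_x$.

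\medskip\noindent
{\it (a)} Let $J=[-2\ell,2\ell]$ and $I=[-3\ell,3\ell]$ be segments of the chain through the origin. We first show that
\begin{equation}
\sum_{x\in J}\ev{(\bar s^3_x)^2}_\sigma\le Cr^2\ell^{1/2}\qquad\mbox{if }F(\sigma)\le1 .
\label{few}
\end{equation}
The reason is that otherwise $I$ could be magnetized more cheaply than (\ref{plateau}) allows.

Order the fermions with $I$ first, so that $I$ is a tensor factor. Replace $\sigma$ by the product of a ground state of $H_I$ and the restriction of $\sigma$ to the complement. The energy changes by at most $E_I-\ev{H_I}_\sigma+C$, and the entropy falls by at most $|I|\ln4$. The new state has $F\ge0$, so $\ev{H_I}_\sigma\le E_I+C$. Then (\ref{plateau}) gives $h|\ev{Q^3_I}_\sigma|\le C$. Hence the expectation of $K=H_I-hQ^3_I$ is within $C$ of its lowest eigenvalue.

Put $\bar O_x=(\bar s^1_x+i\bar s^2_x)/2$ and $O_x=(\tilde s^1_x+i\tilde s^2_x)/2$. Let $M$ be the maximum of $\sum_{x\in J}\ev{\bar O_x^\dagger\bar O_x}_\sigma$ over $F(\sigma)\le1$, and let $\sigma$ attain it. The vector-valued function $t\mapsto(\bar O_x(t)\sigma^{1/2})_{x\in J}$ has frequencies in $[-h,h]$ and Hilbert-Schmidt norm at most $\sqrt M$ at all times. By Bernstein's inequality its derivative has norm at most $h\sqrt M$. So $|\sum_{x\in J}\ev{\bar O_x^\dagger[H,\bar O_x]}_\sigma|\le hM$.

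Commuting a time average with its own Hamiltonian replaces $w$ by $iw'$. Thus (\ref{loc}) and (iii) give $[H_I,O_x]\approx[H,\bar O_x]$. Also $[Q^3_I,O_x]=2O_x$. With ${\cal L}_x(X)=O_x^\dagger XO_x-\frac12\{O_x^\dagger O_x,X\}$ we obtain
\begin{equation}
\sum_{x\in J}\ev{{\cal L}_x(K)}_\sigma=\sum_{x\in J}{\rm Re}\,\ev{O_x^\dagger[K,O_x]}_\sigma\le-hM+1 .
\end{equation}

Now apply the unital completely positive maps $e^{\lambda{\cal L}_x}$, with $\lambda=\ell^{-1/2}$, at all $x\in J$ in one residue class modulo $3r$. Each site or bond term of $K$ is affected by at most one map, and each map affects at most $Cr$ terms. The expectation of $K$ cannot fall by more than $C$, so
\[
-C\le\sum_{x\ {\rm in\ the\ class}}\big[\lambda\ev{{\cal L}_x(K)}_\sigma+C\lambda^2r\big].
\]
Summing over the $3r$ classes gives $\lambda(hM-1)\le Cr$, and hence $M\le Cr^2\ell^{1/2}$. Finally $\bar s^1_x=\bar O_x+\bar O_x^\dagger$. One spin rotation exchanges $\bar O_x$ with $\bar O_x^\dagger$, and another maps $\bar s^1_x$ to $\bar s^3_x$. The sum in (\ref{few}) is therefore at most $4M$.

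\medskip\noindent
{\it (b)} Let $\ell_1=\ell/r^3$. On the same chain define
\[
f_j(x)=\max(0,1-|x/\ell_1-j|),\qquad g_j=\sum_{|i-j|\le2}f_i,\qquad f=\sum_{|j|\le r^3}f_j ,
\]
so that $f=1$ on $[-\ell,\ell]$. We show that every state satisfies
\begin{equation}
\frac U{\ell_1}\,\big|\ev{\bar s^3(f)}_\sigma\big|\le C\,[F(\sigma)+1/\ell] .
\label{lin}
\end{equation}
The idea is that (\ref{few}) makes it cheap to locate a spin to within $\ell_1$, while by (\ref{kk}) a spin so localized costs $U/\ell_1$.

For $F(\sigma)>1$, Eq.~(\ref{lin}) follows from (\ref{kk}) and the Schwarz inequality. So let $F(\sigma)\le1$. Put $Y_j=\tilde s^3(\varphi_j)$, where either all $\varphi_j=f_j$ or all $\varphi_j=g_j$. We claim that
\begin{equation}
\frac U{\ell_1}\sum_{|j|\le r^3}\ev{Y_j^2}_\sigma\le C\,[F(\sigma)+1/\ell] .
\label{quad}
\end{equation}
It suffices to treat one residue class of $j$ modulo $8$. The $Y_j$ then have well-separated supports in $J$. Measure them with the Kraus operators
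\[
\prod_j(\kappa^2/2\pi)^{1/4}e^{-\kappa^2(Y_j-q_j)^2/4},\qquad\kappa=r^3 .
\]
Let $\sigma_q$ be the state after the outcome $q$, and let ${\mathbb E}$ denote the average over outcomes.

Consider first the energy cost. The state ${\mathbb E}\sigma_q$ is the average of $\sigma$ conjugated by $e^{i\sum\theta_jY_j}$, where the $\theta_j$ are independent centered Gaussians of variance $\kappa^2/4$. Let $X$ be even, commute with $Q^3$, and be supported on the chain within $O(r)$ of a site $y$. By (\ref{loc}), the sum of $\tilde s^3_x$ over a segment extending $r$ beyond this support has a negligible commutator with $X$. Therefore
\begin{equation}
[Y_j,X]\approx\sum_{|x-y|\le Cr}[\varphi_j(x)-\varphi_j(y)]\,[\tilde s^3_x,X] .
\end{equation}
The right side is an operator of the same kind as $X$. Its norm is at most $Cr^2\|X\|/\ell_1$, because $\varphi_j$ has slope at most $1/\ell_1$. Iterate this for a site or bond term $X$ of the chain. Up to negligible terms,
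\[
\|[Y_j,[Y_j,[Y_j,X]]]\|\le\frac{Cr^6}{\ell_1^3},\qquad
|\ev{[Y_j,[Y_j,X]]}_\sigma|\le\frac{Cr^3}{\ell_1^2}\sum_{|x-y|\le Cr}\ev{(\tilde s^3_x)^2}_\sigma^{1/2}.
\]
Each such term meets at most one $Y_j$, and transverse bonds contribute negligibly. Expand to second order in $\theta_j$ with the third-order remainder. The first order averages to zero. By (\ref{few}) and the Schwarz inequality, the mean energy rises by at most
\[
\frac{C\kappa^2r^5\ell^{3/4}}{\ell_1^2}+\frac{C\kappa^3r^6\ell}{\ell_1^3}
=\frac C\ell\Big(\frac{r^{17}}{\ell^{1/4}}+\frac{r^{24}}{\ell}\Big)\le\frac C\ell .
\]
The mean loss of entropy equals the mutual information between $q$ and a system purifying $\sigma$. The measurement acts in $I$, so by data processing this is at most $2|I|\ln4$. As $T\le\ell^{-2}$, we conclude that ${\mathbb E}F(\sigma_q)\le F(\sigma)+C/\ell$.

Next, (\ref{kk}) and the Schwarz inequality give $(U/\ell_1)\sum_j\ev{Y_j}_{\sigma_q}^2\le CF(\sigma_q)$, up to a negligible term. The outcome $q_j$ is $Y_j$ plus independent noise of variance $\kappa^{-2}$. The conditional mean $\ev{Y_j}_{\sigma_q}$ estimates $Y_j$ at least as well as $q_j$ does in mean square, so ${\mathbb E}\ev{Y_j}_{\sigma_q}^2\ge\ev{Y_j^2}_\sigma-\kappa^{-2}$. Since $r^3\kappa^{-2}/\ell_1=1/\ell$, this proves (\ref{quad}).

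By (\ref{loc}), $2i\tilde s^3(f_j)=[\tilde s^1(f_j),Q^2]\approx[\tilde s^1(f_j),\tilde s^2(g_j)]$. Hence, up to a negligible term,
\[
2|\ev{\tilde s^3(f_j)}_\sigma|\le\ev{\tilde s^1(f_j)^2}_\sigma+\ev{\tilde s^2(g_j)^2}_\sigma .
\]
By rotation invariance (\ref{quad}) holds for each spin component. Summing over $j$ gives (\ref{lin}).

\medskip\noindent
{\it (c)} Let $X_\tau$ be the average of $X(t)$ over a centered Gaussian time of variance $\tau^2$. Write $\|\cdot\|_m$ for the Schatten norms. For $\tau\le\beta$ define
\begin{equation}
N_\tau(X)=\|X_\tau\,\rho^{\tau/\beta}\|_{\beta/\tau},\qquad b(\tau)=N_\tau(s^a_x)\le1 .
\end{equation}
By symmetry $b$ does not depend on $x$ or $a$. It measures the size of a local spin at energies of order $1/\tau$. Shifting the argument of the Gaussian by $iu$ gives, for real $u$ and $m\ge1$,
\begin{equation}
\|e^{uH}X_\tau e^{-uH}\|_m\le e^{u^2/2\tau^2}\|X\|_m .
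\label{shift}
\end{equation}

Take $Y=\bar s^2(f)$ and $\tau\le\ell$. By (\ref{lin}), rotated, and the variational principle, $\Tr e^{-\beta(H-zY)}\le Ze^{\beta/\ell}$ for real $|z|\le z_0=cU/\ell_1$. Thus $\|e^{-\tau(H-zY)}\|_{\beta/\tau}\le e\,Z^{\tau/\beta}$. This bound extends to complex $|z|\le z_0$, because by the Trotter formula and H\"older's inequality an imaginary part of $z$ cannot increase the norm. Cauchy's estimate at $z=0$ gives
\[
\Big\|\int_0^\tau e^{-uH}Ye^{-(\tau-u)H}du\Big\|_{\beta/\tau}\le\frac{e\,Z^{\tau/\beta}}{z_0}.
\]
Multiplying the matrix elements of this integral by $(\tau\nu/2)/\sinh(\tau\nu/2)$, where $\nu$ is the energy difference, produces $\tau e^{-\tau H/2}Ye^{-\tau H/2}$. This factor is the Fourier transform of a probability density, so the operation is a time average and does not increase the norm \cite{hk}. Now use (\ref{shift}) with $u=\tau/2$, and $U\ge h\ge1/r$. The result is
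\begin{equation}
N_\tau(\bar s^2(f))\le\frac{C\ell_1}{U\tau}\le\frac Cr\qquad(\ell/r\le\tau\le\ell).
\label{seed}
\end{equation}

\medskip\noindent
{\it (d)} The spin algebra relates the scales $\tau$ and $2\tau\le\beta$. We have
\[
X_{2\tau}\,\rho^{2\tau/\beta}=e^{\tau H}\big(\rho^{\tau/\beta}X_\tau\rho^{\tau/\beta}\big)_{\sqrt3\tau}\,e^{-\tau H},
\]
so (\ref{shift}) gives $b(2\tau)\le e^{1/6}\|\rho^{\tau/\beta}(s^3_0)_\tau\rho^{\tau/\beta}\|_{\beta/2\tau}$. Since $Q^2$ is conserved, $2i(s^3_0)_\tau=[(s^1_0)_\tau,Q^2]$. Write $Q^2=Y_\tau+(Q^2-Y_\tau)$ for any Hermitian $Y$. H\"older's inequality yields
\begin{equation}
b(2\tau)\le2\,b(\tau)\,N_\tau(Y)+\big\|[(s^1_0)_\tau,\,Q^2-Y_\tau]\big\| .
\label{double}
\end{equation}
We use this in two stages.

First choose $\tau_0\in[\ell/r,2\ell/r)$ so that $\beta/4\tau_0$ is a power of $2$. Put $n=140d+1$ and $\tau_1=2^n\tau_0$. For large $r_0$ we have $\tau_1\le\ell/100$. Take $Y=\bar s^2(f)$ and $\tau_0\le\tau\le\tau_1$. The last term of (\ref{double}) is negligible by (\ref{loc}) with $R=\ell$, because $\tau\le C\ell/r$. By (\ref{seed}) each doubling gains a factor $C/r$, and so
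\begin{equation}
b(\tau_1)\le Cr^{-n}=C\ell^{-2d}/r .
\label{start}
\end{equation}

For $\tau\ge\tau_1$, take instead $Y=\sum_{|y|\le4\tau^2}s^2_y$, summed over a $d$-dimensional ball. Then $N_\tau(Y)\le C\tau^{2d}b(\tau)$. For any operator $X$ at the origin with $\|X\|\le1$, and any $\tau\ge1$,
\begin{equation}
\|[X,(s^a_y)_\tau]\|+\|[X_\tau,(s^a_y)_\tau]\|\le Ce^{-|y|/2\tau}.
\label{tail}
\end{equation}
This follows from (iii) for time differences below $|y|/2v$, and from the Gaussian tail for longer ones. Eq.~(\ref{double}) becomes
\[
b(2\tau)\le C_1\tau^{2d}\,[\,b(\tau)^2+e^{-\tau}\,],
\]
with $C_1$ depending only on $d$. Therefore $\psi(\tau)=4^d(C_1+1)\tau^{2d}[b(\tau)+e^{-\tau/2}]$ obeys $\psi(2\tau)\le\psi(\tau)^2$. By (\ref{start}), $\psi(\tau_1)\le1/e$ for large $r_0$. Repeated squaring up to $\tau=\beta/4$ gives
\begin{equation}
b(\beta/4)\le e^{-\beta/4\tau_1}\le e^{-25\beta\Delta}.
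\label{b}
\end{equation}

\medskip\noindent
{\it (e)} Let $G_{xy}=\Tr(\rho^{1/2}c_{x\uparrow}\rho^{1/2}c^\dagger_{y\uparrow})$ and $b=b(\beta/4)$. Since the electron carries spin,
\[
c^\dagger_{0\uparrow}=[Q^3,c^\dagger_{0\uparrow}]=\sum_y[(s^3_y)_{\beta/4},c^\dagger_{0\uparrow}].
\]
Estimate each term both by H\"older's inequality and by (\ref{tail}). Bounding the minimum by the geometric mean, we find
\[
G_{00}^{1/2}=\|\rho^{1/4}c^\dagger_{0\uparrow}\rho^{1/4}\|_2\le\sum_y\min\big(2b,\,Ce^{-2|y|/\beta}\big)\le C\beta^db^{1/2}.
\]
The Schwarz inequality gives $|G_{0y}|\le G_{00}$. Moreover, as in \cite{hastings}, the spectral representation and (iii) give
\[
|G_{0y}|=\bigg|\int\frac{\ev{\{c_{0\uparrow}(t),c^\dagger_{y\uparrow}\}}_\rho}{2\beta\cosh(\pi t/\beta)}\,dt\bigg|\le Ce^{-c|y|/\beta}.
\]
Hence $G(k)\le\sum_y|G_{0y}|\le C\beta^dG_{00}^{1/2}\le C\beta^{2d}e^{-12\beta\Delta}$. Because $\beta\Delta\ge\sqrt\beta\ge\ell$, the prefactor is below $e^{11\beta\Delta}$ for large $r_0$. This completes the proof of (\ref{main}).

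\medskip\noindent
The bound has four consequences.

\medskip\noindent
{\it (i)} There is a pseudogap of temperature-independent width. By (\ref{G}) and (\ref{main}),
\begin{equation}
\int_{-\Delta}^{\Delta}A(k,\omega)\,d\omega\le2e^{-\Delta/2T}
\end{equation}
for every $k$, and so also for the density of states. The chemical potential may lie inside the bare band, where at $U=0$ all the weight at $k_F$ sits at $\omega=0$. At weak coupling $\ln(|t_\parallel|/h_c)$ is of order $|t_\parallel|/U$ \cite{bethe}. Both $\Delta$ and the permitted $t_\perp$ then have the BCS form $|t_\parallel|e^{-O(|t_\parallel|/U)}$.

\medskip\noindent
{\it (ii)} The spectral function splits into two parts. The Fermi function differs from a step by at most $1/[2\cosh(\beta\omega/2)]$. So the weights below $-\Delta$ and above $\Delta$ equal $n_k$ and $1-n_k$, each up to $3e^{-\Delta/2T}$, where $n_k=\ev{c^\dagger_{k\uparrow}c_{k\uparrow}}_\rho$. Every partly occupied wave vector has weight on both sides of the pseudogap.

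\medskip\noindent
{\it (iii)} In $d=2$ the pseudogap persists in the normal state. Let $P_x=c_{x\downarrow}c_{x\uparrow}$ and $0<|t_\perp|\le|t_\parallel|$. The inequality of Koma and Tasaki \cite{kt} states that, for any real $\theta_x$,
\[
|\ev{P_0^\dagger P_y}_\rho|\le\exp\Big\{-2|\theta_y-\theta_0|+2\beta\sum_{\langle xx'\rangle}|t_{xx'}|\,[\cosh(\theta_x-\theta_{x'})-1]\Big\}.
\]
Put $\epsilon=|t_\perp/t_\parallel|^{1/2}$ and $D_x=\max(\epsilon|x_1|,|x_2|)$, and take $\theta_x=2\ln[1+\min(D_x,D_y)]$. A bond whose smaller value of $D$ lies in $[j,j+1)$ contributes at most $4|t_\perp|/(1+j)^2$ to the sum, and nothing if $j>D_y$. There are at most $C(1+j)/\epsilon$ such bonds. The sum is thus at most $C|t_\parallel t_\perp|^{1/2}\ln(2+D_y)$. It follows that $|\ev{P_0^\dagger P_y}_\rho|\le2(1+D_y)^{-3}$ throughout the range
\begin{equation}
C|t_\parallel t_\perp|^{1/2}\le T\le\Delta^2 .
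\end{equation}
This decay is summable, which excludes both long-range pair order and a Berezinskii-Kosterlitz-Thouless phase. The range is non-empty since $p\ge5$, and the ratio of its ends diverges as $t_\perp\to0$.

\medskip\noindent
{\it (iv)} At $T=0$ the pseudogap is a true gap. Since $Q^3$ is conserved, (\ref{b}) gives $\|Q^3\rho^{1/4}\|_4\le L^de^{-25\beta\Delta}$. Letting $\beta\to\infty$ at fixed $L$, we see that every state of non-zero spin lies at least $\Delta$ above the ground state. In particular, adding or removing an electron costs at least $\Delta$, uniformly in $L$. No gap in the singlet sector is assumed.

For even $L$ and $\mu=0$, a particle-hole transformation of the down spins \cite{shiba} reverses the sign of $U$ and turns $Q^3$ into the charge relative to half filling. So the half-filled repulsive model in two and three dimensions has a charge gap of at least $2\Delta$ at every repulsion, provided $|t_\perp|\le\Delta^p$.

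\medskip\noindent
In conclusion, for weakly coupled chains the Hubbard Hamiltonian itself yields the two main features proposed in \cite{cb}: a depleted window of fixed width above the transition, and a true gap at zero temperature. Approximate treatments of the weak-coupling pseudogap are given in \cite{approx}. For coupled chains the same picture was reached by bosonization and interchain mean-field theory \cite{le}.

The closest rigorous work is that of Grover \cite{grover}; see also \cite{gky} for a restricted class of excitations at strong coupling and low density. Grover proves a spin and one-electron gap on any graph. For our lattice his condition reads $U/2+|\mu|>(1+\sqrt2)W$, with $W=2|t_\parallel|+2(d-1)|t_\perp|$. At half filling this requires $U>9.6|t_\parallel|$, however small $t_\perp$ is. Eq.~(\ref{main}) has no threshold in $U$, and it bounds $A(k,\omega)$ at positive temperature. Time averaging with Lieb-Robinson bounds is a standard tool \cite{lr,hastings}. Squaring a small quantity at each doubling of scale also drives the recent proof of the Haldane gap \cite{haldane}, where it comes from transfer matrices rather than from the spin algebra.

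The result has three limitations. The single-chain plateau is quoted from the Bethe ansatz and is not rederived here. Our exponents are crude, and the constants of \cite{grover} are far better where they apply. Finally, the isotropic lattice of \cite{cb} is covered only at strong coupling, so its pseudogap at weak coupling remains open.

\begin{thebibliography}{99}
\bibitem{cb} M. Capezzali and H. Beck, arXiv:cond-mat/9806211.
\bibitem{bethe} E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. {\bf 20}, 1445 (1968); T. B. Bahder and F. Woynarovich, Phys. Rev. B {\bf 33}, 2114 (1986); F. H. L. Essler, H. Frahm, F. G\"ohmann, A. Kl\"umper and V. E. Korepin, {\it The One-Dimensional Hubbard Model} (Cambridge University Press, 2005), Ch.~6; S. Cheng, Y.-C. Yu, M. T. Batchelor and X.-W. Guan, arXiv:1708.07784.
\bibitem{kk} K. Kubo and T. Kishi, Phys. Rev. B {\bf 41}, 4866 (1990).
\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972); M. B. Hastings and T. Koma, {\it ibid.} {\bf 265}, 781 (2006); B. Nachtergaele, R. Sims and A. Young, Contemp. Math. {\bf 717}, 93 (2018).
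\bibitem{hk} This is the geometric-logarithmic mean inequality of F. Hiai and H. Kosaki, Indiana Univ. Math. J. {\bf 48}, 899 (1999).
\bibitem{hastings} M. B. Hastings, Phys. Rev. Lett. {\bf 93}, 126402 (2004).
\bibitem{kt} T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\bibitem{shiba} H. Shiba, Prog. Theor. Phys. {\bf 48}, 2171 (1972).
\bibitem{approx} B. Kyung, S. Allen and A.-M. S. Tremblay, arXiv:cond-mat/0010001; D. Rohe and W. Metzner, arXiv:cond-mat/0011500.
\bibitem{le} A. Luther and V. J. Emery, Phys. Rev. Lett. {\bf 33}, 589 (1974); E. W. Carlson, D. Orgad, S. A. Kivelson and V. J. Emery, arXiv:cond-mat/0001058.
\bibitem{grover} T. Grover, {\it Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs}, arXiv:2612.19847.
\bibitem{gky} Y. Goto, T. Koma and H. Yoshida, arXiv:2509.19780.
\bibitem{haldane} OpenAI, {\it The periodic spin-one Haldane gap}, preprint (2026); S. Lu, arXiv:2611.11049.
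\end{thebibliography}
\end{document}
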